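\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\ch{\mathrm{ch}}
\def\gr{\mathrm{gr}}
\def\tr{\mathrm{tr}}
\def\KL{\mathrm{KL}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\VV{\mathbb{V}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\bU{\mathbf{U}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}

\title{The $C_1$-cofinite modules of non-principal $W$-algebras\\
at irrational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

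\begin{document}

\maketitle

\begin{abstract}
Let $\fg$ be a simple Lie algebra, $f\in\fg$ a non-principal nilpotent
element, and $k\in\CC\setminus\QQ$. We prove that every $C_1$-cofinite module
for the affine $W$-algebra $W^k(\fg,f)$ is a finite direct sum of quantum
Hamiltonian reductions of Weyl modules. The braided tensor category of all
$C_1$-cofinite modules is therefore semisimple and rigid, and it is equivalent
to the Kazhdan-Lusztig category of $\fg$ at level $k$. This fails when $f$ is
principal. As an application, we show that $W^k(\fg,f)$ determines $\fg$, $f$
and $k$. Thus at irrational levels, no analogue of Feigin-Frenkel duality
identifies a non-principal $W$-algebra of a simple Lie algebra with a
different one.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Huang \cite{Hu}, the $C_1$-cofinite modules of any vertex
operator algebra (VOA) form a braided monoidal category. This category is
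intrinsic to the VOA, but the theorem does not say what its objects are, nor
whether it is abelian or rigid. A basic problem is to compute it for the affine
$W$-algebras $W^k(\fg,f)$. Earlier work at irrational levels includes the
following:
\begin{enumerate}
\item For $f=0$ one gets the Kazhdan-Lusztig category $\KL_k(\fg)$, which is
equivalent to a category of quantum group modules \cite{KL}. Creutzig, McRae
and Yang have proved the corresponding statement for $\mathfrak{osp}_{1|2n}$
\cite{CMY}.
\item The category is known for the Virasoro algebra \cite{CJORY} and the $N=1$
super Virasoro algebra \cite{CMOY}. In both cases it is strictly larger than
the category obtained by reducing Weyl modules.
\item For simply-laced $\fg$ and any $f$, Creutzig, Dhillon and Nakatsuka
\cite{CDN} showed that the reductions of Weyl modules span a braided tensor
subcategory equivalent to $\KL_k(\fg)$.
\end{enumerate}

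The last result leaves open which other $C_1$-cofinite modules exist. The
Virasoro case suggests that there should be many. The purpose of this paper is
to show that there are none, in any Lie type, unless $f$ is principal.

\subsection{The main result}

Let $\fg$ be a simple Lie algebra with dual Coxeter number $h^\vee$, and put
$\kappa=k+h^\vee$. We give $W^k(\fg,f)$ the conformal vector attached to the
Dynkin grading, and write $\cC_k(\fg,f)$ for its category of $C_1$-cofinite
grading-restricted generalized modules. Let $H_f$ be quantum Hamiltonian
reduction, and let $T_\lambda=H_f(\VV_\lambda)$ be the reduction of the Weyl
module with dominant integral highest weight $\lambda\in P^+$. We prove (see
Theorem \ref{thm:main} and Remark \ref{rem:principal} below):

\begin{theorem}\label{thm:intro}
Let $k\in\CC\setminus\QQ$. The functor
\[
H_f:\KL_k(\fg)\longrightarrow\cC_k(\fg,f)
\]
is a braided tensor equivalence if and only if $f$ is not principal. In
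particular, for non-principal $f$ the category $\cC_k(\fg,f)$ is semisimple and
rigid, its simple objects are the $T_\lambda$ for $\lambda\in P^+$, and its
fusion rules are those of finite-dimensional $\fg$-modules.
\end{theorem}

Together with \cite{KL,NT}, this identifies $\cC_k(\fg,f)$ with the category of
finite-dimensional weight modules for $U_q(\fg)$ at
$q=e^{\pi i/r^\vee\kappa}$, where $r^\vee$ is the lacing number. The theorem
covers, for example, the Bershadsky-Polyakov algebra and all minimal and
subregular $W$-algebras with $\mathrm{rank}\,\fg\geq2$. Its main content is
essential surjectivity. That $H_f$ is a fully faithful braided tensor functor
is due to \cite{CDN} in the simply-laced case. We include a proof of this for
all types because the classification depends on it.

Our use of conformal weights resembles that of \cite{CMY}, where a category is recognized
from its fusion rules and its braiding eigenvalues, and the eigenvalues are
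read off from lowest conformal weights. Here the fusion rules are not known in
advance, so the reconstruction theorem of \cite{TW} used there is not
available. Instead we recognize a single unknown module $M$ from the
eigenvalues of its monodromy with $T_\lambda$ as $\lambda\to\infty$. To leading
order, the relevant conformal weights are governed by the operator $L_{-1}$ on
$M/C_2(M)$, which is a Poisson module on the Slodowy slice. If $f$ is not
principal, the slice contains points whose centralizers contain any prescribed
root $\mathfrak{sl}_2$, up to conjugacy, and this forces the eigenvalues to
come from integral weights. It then follows that some $M\boxtimes T_\lambda$
maps onto some $T_{\lambda'}$, and rigidity of $T_\lambda$ identifies $M$.

Restriction to subregular points is modelled on Losev's work on Harish-Chandra
bimodules \cite{Lo1,Lo2}. The proof of Theorem \ref{thm:functor} is close in
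spirit to McRae's mirror equivalence theorem \cite{Mc}. We do not treat
rational levels.

\subsection{Application to dualities of $W$-algebras}

Feigin-Frenkel duality \cite{FF} identifies the principal $W$-algebras of
Langlands dual Lie algebras at dual levels. Its known extensions to hook-type
nilpotent elements \cite{CL,CLNS} involve superalgebras and identify only coset
subalgebras. Theorem \ref{thm:intro} shows that some such modification is
unavoidable. In Theorem \ref{thm:iso} we prove that if $k$ is irrational and
$f$ is not principal, then
\[
W^k(\fg,f)\cong W^{k'}(\fg',f')\quad\Longleftrightarrow\quad
k=k'\ \text{ and }\ (\fg,f)\cong(\fg',f')
\]
for any simple Lie algebra $\fg'$, nilpotent element $f'$, and non-critical
level $k'$.

\section{Slodowy slices, finite $W$-algebras and their representations}
\label{sec:finite}

Let $G$ be the simply connected group of $\fg$, with Cartan subalgebra $\fh$,
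rank $r$, Weyl group $W$, weight lattice $P$ and Weyl vector $\rho$. We identify
$\fg=\fg^*$ and $\fh=\fh^*$ by the invariant form for which long roots have
square length $2$. Choose an $\mathfrak{sl}_2$-triple $(e,2x,f)$ with $x\in\fh$
dominant, and let $\fg_j$, $j\in\frac12\ZZ$, be the eigenspaces of
$\mathrm{ad}\,x$. Put
\[
\fl=\fg_0,\qquad \fn=\fg_{>0},\qquad \fa=\bigoplus_{j\in\ZZ}\fg_j,\qquad
S=f+\fg^e .
\]
For $\lambda\in P^+$, let $E_\lambda$ be the simple $\fg$-module of highest
weight $\lambda$, and let $E_{\lambda^*}$ be its dual. The top $x$-eigenspace
$E_\lambda^\fn$ is the simple $\fl$-module of highest weight $\lambda$. We write
$I=\CC[\fg]^G=\CC[\fh]^W$ and $\Omega(s)=\frac12(s,s)\in I$.

\subsection{Poisson modules}

We use the following standard facts \cite{GG,Pr1}.
\begin{enumerate}
\item[(S1)] The action map $G\times S\to\fg$ is smooth, and its image is stable
under scaling. The algebra $\CC[S]$ is graded, with the coordinates on
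$\fg^e_j$ in degree $1+j$. Restriction $I\to\CC[S]$ preserves degrees.
\item[(S2)] $S$ is a Poisson transversal in $\fg^*$, and its bracket has degree
$-1$. For $s\in S$, restriction of covectors identifies the centralizer $\fg^s$
with the isotropy Lie algebra $\ker(T_s^*S\to T_sS)$.
\item[(S3)] The map $S\to\fh/W$ is faithfully flat with irreducible fibers.
\end{enumerate}
By (S3), the fibers over regular points are symplectic leaves. Hence the
Poisson center of $\CC[S]$ is $I$. Also, every non-zero graded Poisson ideal
contains a non-zero homogeneous element of $I$, because its zero set is a
union of leaves and so has non-dense image in $\fh/W$.

A \emph{Poisson module} is a $\CC[S]$-module $\cF$ with a Lie algebra action
$\{\cdot,\cdot\}$ of $\CC[S]$ such that
\[
\{a,bm\}=\{a,b\}m+b\{a,m\},\qquad \{ab,m\}=a\{b,m\}+b\{a,m\}.
\]
By (S2), $\fg^s$ acts on the fiber of $\cF$ at $s$, with $da(s)$ acting by
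$\{a,\cdot\}$. For $z\in I$, the operator $\Theta_z=\{z,\cdot\}$ is
$\CC[S]$-linear and commutes with every $\{a,\cdot\}$. The next result is the
only step in the classification that needs $f$ to be non-principal.

\begin{proposition}\label{prop:poisson}
Suppose $f$ is not principal, and let $\cF$ be a finitely generated graded
Poisson module. Then there are a non-zero homogeneous $b\in I$ and weights
$\mu_1,\dots,\mu_n\in P$ such that the polynomial
\[
b(\xi)\prod_{j=1}^n\bigl(t-(\xi,\mu_j)\bigr),\qquad \xi\in\fh,
\]
lies in $I[t]$ and annihilates $\cF$ when $t$ acts by $\Theta_\Omega$.
\end{proposition}

\begin{proof}
Let $\mathbb K$ be the fraction field of $\CC[S]$ and $n$ the dimension of
$\mathbb K\otimes\cF$. Traces and determinants below are taken on this space.
If $\Theta$ is a product of operators $\Theta_z$ with $z$ homogeneous, then
$\tr\,\Theta$ is integral over $\CC[S]$, and
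$\{a,\tr\,\Theta\}=\tr[\{a,\cdot\},\Theta]=0$. So $\tr\,\Theta$ lies in $I$,
and it is homogeneous of the same degree as $\Theta$.

Let $z_1,\dots,z_r$ be homogeneous generators of $I$. Their gradients form a
basis of $\fh$ at each point of $\fh^{\rm reg}$. So any $y\in\fh$ can be
written as $y=\sum_i b_i(\xi)\,dz_i(\xi)$, with $b_i$ regular on
$\fh^{\rm reg}$ and homogeneous of degree $1-\deg z_i$. By the first paragraph,
the coefficients of
\[
p_y(t)=\det\Bigl(t-\sum_i b_i\Theta_{z_i}\Bigr)
\]
are regular functions on $\fh^{\rm reg}$ that are homogeneous of degree $0$.
We show that they are constant.

Consider the affine variety $Z=\{(g,\xi)\in G\times\fh\mid g\xi\in S\}$. By
(S1), the map $Z\to\fh$ is smooth. Its image contains every $\xi$ whose
centralizer has semisimple rank one. Indeed, the closure of
$G\cdot\CC^\times\xi$ contains the nilradical of a parabolic subalgebra with
Levi factor $\fg^\xi$, and hence contains the closure of the subregular
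nilpotent orbit. The latter contains every non-principal nilpotent element
\cite{CM}. So the open cone $G\cdot S$, which contains $f$, meets
$G\cdot\CC^\times\xi$ and therefore contains $\xi$.

The preimage of $\fh^{\rm reg}$ is dense in $Z$ and smooth over $S$. Thus each
component of $Z$ dominates $S$. Let $\cF_Z$ be the pullback of $\cF$. For
$y\in\fh$, the elements $gy\in\fg^{g\xi}$ define a section $\sum_i c_i\,da_i$ of
the pullback of $T^*S$, where the $a_i$ are coordinates on $S$. This section
takes values in the isotropy algebras. Hence
\[
\vartheta_y=\sum_i c_i\otimes\{a_i,\cdot\}
\]
is a well-defined $\CC[Z]$-linear endomorphism of $\cF_Z$, and it acts on the
fiber at $(g,\xi)$ as $gy$. Over $\fh^{\rm reg}$ it equals
$\sum_i b_i\Theta_{z_i}$. So $p_y$ is its characteristic polynomial at the
generic point of each component of $Z$. Since $Z$ is normal, the coefficients
of $p_y$ are regular on $Z$. They therefore have no pole along any root
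hyperplane. Being polynomials of degree $0$, they are constant.

The operators $\vartheta_y$ commute on a general fiber. Let
$\mu_1,\dots,\mu_n\in\fh$ be their joint eigenvalues there, so that
$p_y(t)=\prod_j(t-(\mu_j,y))$ for all $y$. Fix a root $\alpha$ and an index $j$.
The cokernel of $\vartheta_{\alpha^\vee}-(\mu_j,\alpha^\vee)$ has dense support
in $Z$, so all of its fibers are non-zero. Take $(g,\xi)\in Z$ with
$\alpha(\xi)=0$. The fiber of $\cF_Z$ at this point is a finite-dimensional
module for $\fg^{g\xi}$, and $g\alpha^\vee$ is the coroot of an
$\mathfrak{sl}_2$-subalgebra of $\fg^{g\xi}$. Therefore
$(\mu_j,\alpha^\vee)\in\ZZ$, and so $\mu_j\in P$.

Since $d\Omega(\xi)=\xi$, the characteristic polynomial of $\Theta_\Omega$ is
$\prod_j(t-(\xi,\mu_j))$, and it lies in $I[t]$. Evaluated at $\Theta_\Omega$,
it maps $\cF$ into the torsion submodule. That submodule is a finitely
generated graded Poisson module, so its annihilator is a non-zero graded
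Poisson ideal. Take $b$ to be a non-zero homogeneous element of $I$ in this
ideal.
\end{proof}

\subsection{Finite $W$-algebras}

The Lie algebra $\fa$ is reductive with Cartan subalgebra $\fh$, and $f$ is an
even nilpotent element of $\fa$. Let $W_\fa$ be its Weyl group and put
$\fp=\fa_{\leq0}$. Let $\cQ\cong U(\fp)$ be the $\fa$-module induced from the
character $(f,\cdot)$ of $\fa_{>0}$. The finite $W$-algebra
$\bU=U(\fa,f)\subseteq U(\fp)$ is the space of Whittaker vectors in $\cQ$. With
the Kazhdan filtration, $\gr\,\bU=\CC[S\cap\fa]$, and the center of $\bU$ is
$Z(\fa)\cong\CC[\fh]^{W_\fa}$ \cite{GG,Pr2}. The projection $U(\fp)\to U(\fl)$
restricts to the Miura map $\bU\to U(\fl)$. This map is injective \cite{Ly},
and on $Z(\fa)$ it is the Harish-Chandra projection.

\begin{lemma}\label{lem:unique}
Let $\xi\in\fh$ be such that the roots of $\fa$ integral on $\xi$ are exactly
the roots of $\fl$. Let $E$ be a finite-dimensional $\fl$-module which, through
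the Miura map, is a simple $\bU$-module with central character $\xi$. Then $E$
is the only finite-dimensional simple $\bU$-module with this central character.
\end{lemma}

\begin{proof}
Let $E'$ be any such $\bU$-module. By \cite[Theorem 3.1]{Pr2}, the annihilator
$\mathcal J(E')\subseteq U(\fa)$ of $\cQ\otimes_\bU E'$ is a primitive ideal
with central character $\xi$, and its associated variety is the closure of the
orbit of $f$. So $U(\fa)/\mathcal J(E')$ has Gelfand-Kirillov dimension
$\dim\fa-\dim\fl$.

On the other hand, every primitive quotient of $U(\fa)$ with central character
$\xi$ has dimension at least the number of roots that are not integral on $\xi$
\cite{Ja}. This number is $\dim\fa-\dim\fl$. A proper inclusion of primitive
ideals lowers the dimension, so $\mathcal J(E')$ is the unique maximal ideal
with central character $\xi$. In particular $\mathcal J(E')=\mathcal J(E)$.

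By \cite[Theorem 1.2.2]{Lo1}, two finite-dimensional simple $\bU$-modules give
the same ideal exactly when they are conjugate under the centralizer of
$(e,x,f)$ in the adjoint group of $\fa$. This centralizer lies in the connected
centralizer of $x$, which fixes the isomorphism class of the $\fl$-module $E$.
The Miura map is equivariant, so $E'\cong E$.
\end{proof}

\section{The affine $W$-algebras and their representations}\label{sec:affine}

Write $\cW=W^k(\fg,f)$ and $\cC=\cC_k(\fg,f)$. A \emph{module} will mean an
untwisted module $M=\bigoplus_{h\in\CC}M_{[h]}$ whose generalized
$L_0$-eigenspaces are finite dimensional, with weights bounded below in each
coset of $\frac12\ZZ$. Let $C_n(M)$ be the span of the vectors $a_{(-n)}m$ with
$a\in\cW$ of positive weight, and put $c(M)=\dim M/C_1(M)$. Thus $\cC$ consists
of the modules with $c(M)<\infty$. Such modules are finitely generated, and
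$c(M)=0$ only for $M=0$. The category $\cC$ is closed under quotients and
extensions.

By \cite{Hu}, $\cC$ is a braided monoidal category whose tensor product
$\boxtimes$ represents intertwining operators. We use this in the form recorded
in \cite[Section 3]{CDN}, which allows half-integer weights. The tensor product
preserves surjections and satisfies Nahm's inequality \cite{Na,Hu}
\begin{equation}\label{eq:nahm}
c(M\boxtimes N)\leq c(M)\,c(N).
\end{equation}

\subsection{Reductions of Weyl modules}

For a $V^k(\fg)$-module $X$, the reduction $H_f(X)$ is the zeroth cohomology of
the BRST complex $C(X)=X\otimes\mathsf F$ of \cite{KW}, with differential $d$.
Here $\mathsf F$ is generated by the charged ghosts of $\fn$ and the neutral
fields of $\fg_{1/2}$. Put $C=C(V^k(\fg))$. Let $C_-\subseteq C$ be the
subalgebra generated by the neutral fields and the ghost-dressed currents $J^u$,
$u\in\fg_{\leq0}$. The following facts hold for every $\kappa\neq0$; see
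\cite[Sections 4 and 6]{KW}, \cite{Ar1} and \cite[Section 7]{Ar2}.
\begin{enumerate}
\item[(W1)] $\cW=C_-\cap\ker d$ is $\frac12\ZZ_{\geq0}$-graded, with
$\cW_0=\CC\mathbf1$ and $\cW_1\cong\fg^f_0$. There is an isomorphism of graded
Poisson algebras $\cW/C_2(\cW)\cong\CC[S]$ sending the conformal vector
$\omega$ to $\Omega/\kappa$.
\item[(W2)] $T_\lambda$ is the space of cocycles in the $C_-$-submodule of
$C(\VV_\lambda)$ generated by $E_\lambda$. We have
$T_\lambda/C_2(T_\lambda)\cong\CC[S]\otimes E_\lambda$ and
\[
\ch\,T_\lambda=\ch\,\cW\cdot
\tr_{E_\lambda}\,q^{(\lambda,\lambda+2\rho)/2\kappa-x}.
\]
\end{enumerate}
In particular, $c(T_\lambda)=\dim E_\lambda$, and the top level of $T_\lambda$
is $E_\lambda^\fn$, with conformal weight
\begin{equation}\label{eq:h}
h_\lambda=\frac{(\lambda,\lambda+2\rho)}{2\kappa}-(\lambda,x).
\end{equation}

Let $F^\bullet M$ be Li's decreasing filtration \cite{Li2}. It is finite on each
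weight space and is preserved by surjections. The associated graded space
$\gr\,M$ is a module over the connected graded commutative algebra $\gr\,\cW$,
with action induced by $a_{(-1)}$. Its quotient by the augmentation ideal is
$M/C_1(M)$. Comparing characters in (W2) shows that $\gr\,T_\lambda$ is a free
$\gr\,\cW$-module.

\begin{lemma}\label{lem:kernel}
Let $0\to N\to M\to T\to0$ be exact, where $M\in\cC$ and $T$ is a finite direct
sum of modules $T_\lambda$. Then $c(N)\leq c(M)-c(T)$.
\end{lemma}

\begin{proof}
Give $N$ the filtration induced from $M$. The sequence
$0\to\gr\,N\to\gr\,M\to\gr\,T\to0$ is exact, and it splits because $\gr\,T$ is
free. So $\gr\,N$ is generated by the symbols of $c(M)-c(T)$ homogeneous
vectors $n_i$. Every homogeneous vector in $N\cap F^pM$ is then congruent
modulo $N\cap F^{p+1}M$ to a sum of vectors $a_{(-1)}n_i$. Since the filtration
is finite on weight spaces, the $n_i$ span $N/C_1(N)$.
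\end{proof}

\subsection{Tensor products}

From now on $k\in\CC\setminus\QQ$. Then $\KL_k(\fg)$ is a semisimple rigid
braided tensor category with simple objects $\VV_\lambda$ and the fusion rules
of $\fg$ \cite{KL,Zh,EP}. For a $\cW$-module $M$, let $M^\circ$ be the direct
summand with weights in $\frac12\ZZ$. By \eqref{eq:h},
\begin{equation}\label{eq:circ}
T_\lambda^\circ=0\qquad\text{for }\lambda\neq0 .
\end{equation}

\begin{theorem}\label{thm:functor}
For any nilpotent $f$, the functor $H_f:\KL_k(\fg)\to\cC$ is a fully faithful
braided tensor functor, and the modules $T_\lambda$ are simple.
\end{theorem}

\begin{proof}
Write $H=H_f$. If $\cY$ is an intertwining operator in $\KL_k(\fg)$, then
$\cY\otimes Y_{\mathsf F}$ is an intertwining operator of $C$-modules. The
differential acts on it as a derivation, and the change of conformal vector
does not affect $L_{-1}$. So it induces an intertwining operator $H(\cY)$ on
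cohomology. The tensor product intertwining operators thus give natural maps
\[
J_{X,X'}:H(X)\boxtimes H(X')\longrightarrow H(X\boxtimes X').
\]
They respect the unit and braiding isomorphisms, since these are defined by
vertex operators and skew-symmetry.

To check associativity, grade $C(X)$ by the $x$-charge of the currents and
charged ghosts. This charge is additive under $\cY\otimes Y_{\mathsf F}$, and
the joint eigenspaces of the charge and $L_0$ are finite dimensional. So a
matrix coefficient of a product or iterate of operators $H(\cY)$ is a matrix
coefficient of the operators $\cY\otimes Y_{\mathsf F}$, evaluated on three
cocycles and a vector in the graded dual of $X\otimes\mathsf F$. It is
therefore a finite sum of products of an affine matrix coefficient and a
rational function coming from $\mathsf F$. The equality of products and
iterates that defines the associativity isomorphisms thus passes to cohomology.
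Hence $(H,J)$ is a lax braided monoidal functor.

Next we use the chiral differential operators on $G$. They decompose as
$\bigoplus_\lambda\VV_\lambda\otimes\VV^{\rm o}_{\lambda^*}$, where the second
factors are Weyl modules at shifted level $-\kappa$. Their reduction
\[
\mathbf W=\bigoplus_{\lambda\in P^+}T_\lambda\otimes\VV^{\rm o}_{\lambda^*}
\]
is a simple vertex algebra (\cite[Section 6]{Ar3}; see also
\cite[Section 2]{CDN}). So for any non-zero $v\in\mathbf W$, the vacuum is a
linear combination of vectors $w_{(n)}v$. Taking $v$ in an ideal of $\cW$ and
projecting to the summand $\lambda=0$ shows that $\cW$ is simple.

Now take $v\in T_{\lambda^*}\otimes\VV^{\rm o}_\lambda$. Before reduction, the
component of the vertex operator from the summands $\mu$ and $\lambda^*$ to the
summand $0$ vanishes unless $\mu=\lambda$. In that case it has the form
$\cY\otimes\cY^{\rm o}$, with $\cY$ of type
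$\binom{\VV_0}{\VV_\lambda\ \VV_{\lambda^*}}$ \cite[Theorem 2.10]{ADL}. It
follows that $H(\cY)\neq0$.

Put $X=\VV_\lambda$ and $D=(H(X)\boxtimes H(X^*))^\circ$. By \eqref{eq:circ},
$H(\mathrm{coev}_X)$ identifies $\cW$ with $H(X\boxtimes X^*)^\circ$. So
$J_{X,X^*}|_D=H(\mathrm{coev}_X)\circ\pi$ for a map $\pi:D\to\cW$. This map is
non-zero by the previous paragraph, and hence surjective. For any $X'$, let
$\psi$ be the composition
\begin{align*}
D\boxtimes H(X\boxtimes X')
&\longrightarrow H(X)\boxtimes H(X^*)\boxtimes H(X\boxtimes X')\\
&\xrightarrow{\ \id\boxtimes J\ }H(X)\boxtimes H(X^*\boxtimes X\boxtimes X')
\xrightarrow{\ \id\boxtimes H(\mathrm{ev}_X\boxtimes\id)\ }H(X)\boxtimes H(X').
\end{align*}
Naturality and associativity of $J$, together with the zigzag identity for $X$,
give $J_{X,X'}\circ\psi=\pi\boxtimes\id$. Thus $J_{X,X'}$ is surjective. By
\eqref{eq:nahm},
\[
c(H(X)\boxtimes H(X'))\leq c(H(X))\,c(H(X'))=c(H(X\boxtimes X')),
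\]
so $J_{X,X'}$ is injective by Lemma \ref{lem:kernel}. Therefore $H$ is a
braided tensor functor, and $T_\lambda$ is rigid with dual $T_{\lambda^*}$. By
\eqref{eq:circ}, the space
$\Hom(T_\lambda,T_\mu)\cong\Hom(T_\lambda\boxtimes T_{\mu^*},\cW)$ has
dimension $\delta_{\lambda,\mu}$, so $H$ is fully faithful.

Finally, let $\sigma:T_\lambda\to N$ be a non-zero surjection. Then
$(\sigma\boxtimes\id)\circ\mathrm{coev}$ is non-zero, and it maps the simple
module $\cW$ onto $(N\boxtimes T_{\lambda^*})^\circ$. So there is a map
$N\boxtimes T_{\lambda^*}\to\cW$ whose composition with $\sigma\boxtimes\id$ is
non-zero. By duality we get $\tau:N\to T_\lambda$ with $\tau\sigma\neq0$. Since
$\mathrm{End}(T_\lambda)=\CC$, the map $\sigma$ is injective. Thus $T_\lambda$
is simple.
\end{proof}

\subsection{The Zhu algebra}

For $a\in\cW$ of weight $\Delta$ and $m$ in a module, put
\[
a\circ m=
\begin{cases}
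\sum_{j\geq0}\binom{\Delta}{j}a_{(j-2)}m&\text{if }\Delta\in\ZZ,\\[2pt]
\sum_{j\geq0}\binom{\Delta-1/2}{j}a_{(j-1)}m&\text{if }\Delta\notin\ZZ.
\end{cases}
\]
The Zhu algebra for untwisted modules is $A=\cW/(\cW\circ\cW)$. The class $[a]$
acts on top levels by the zero mode of $a$, and it vanishes if
$\Delta\notin\ZZ$. A simple $\cW$-module
$M=\bigoplus_{p\in\frac12\ZZ_{\geq0}}M(p)$ is determined by its top level
$M(0)$, which is a simple $A$-module \cite{DK}. Let $A_{\leq\Delta}$ be the
image of the vectors of weight at most $\Delta$, and put
\[
\xi_\lambda=\lambda+\rho-\kappa x .
\]

\begin{proposition}\label{prop:zhu}
There are an injective homomorphism $\Upsilon:A\to U(\fl)$ and an isomorphism
$z\mapsto\hat z$ from $\CC[\fh]^{W_\fa}$ to the center of $A$ with the following
properties.
\begin{enumerate}
\item $A$ acts on $T_\lambda(0)=E_\lambda^\fn$ through $\Upsilon$, and
$\Upsilon(A_{\leq\Delta})$ has PBW degree at most $\Delta$.
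\item $\hat z\in A_{\leq\deg z}$. If $z\in I$ is homogeneous of degree $\Delta$
and $a\in\cW_\Delta$ lifts $z|_S$, then $[a]-\hat z\in A_{\leq\Delta-1}$.
\item $\hat z$ acts on $T_\lambda(0)$ by $z(\xi_\lambda)$, and $[\omega]$
corresponds to the function
$\xi\mapsto\bigl((\xi,\xi)-(\xi_0,\xi_0)\bigr)/2\kappa$.
\item $T_\lambda(0)$ is the only finite-dimensional simple $A$-module with
central character $\xi_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct an isomorphism $\phi:A\to\bU$. Such isomorphisms are due to
De Sole and Kac \cite{DK} and, for general twistings, to Genra \cite{Ge}. We
recall the construction because we need to follow the action on $T_\lambda(0)$.

In $C$, a current $u\in\fg_j$ has weight $1-j$, the ghosts attached to $\fg_j$
have weights $1-j$ and $j$, and the neutral fields have weight $\frac12$. Only
the generators of integer weight survive in the Zhu algebras. So the Zhu
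algebra of $C$ is the tensor product of $U(\fa)$ with the Clifford algebra of
$\fa_{>0}\oplus\fa_{>0}^*$, where $u\in\fa$ corresponds to $[u]-k(x,u)$. The Zhu
algebra of $C_-$ is $U(\fp)$, where $u$ corresponds to $[J^u]$.

Each monomial in the field defining $d$ is a product of mutually
supercommuting fields. So the class of this field acts on
$\cQ\otimes\bigwedge\fa_{>0}^*$ as the Chevalley-Eilenberg differential twisted
by $(f,\cdot)$, whose zeroth cohomology is $\bU$. Hence $A$ acts on $\bU$,
commuting with right multiplication, and this defines a homomorphism
$\phi:A\to\bU$. On $\cQ\otimes\bigwedge^0$, the class $[J^u]$ acts as
$u+\gamma(u)$ for a character $\gamma$ of $\fp$. Thus $\phi$ is the natural map
$A\to U(\fp)$ followed by the automorphism $u\mapsto u+\gamma(u)$.

The definition of $\circ$ shows that $\gr\,A$ is a quotient of $\CC[S]$ by an
ideal containing all elements of non-integer degree. So it is a quotient of
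$\CC[S\cap\fa]$. The map $\phi$ is filtered, and the composition
$\CC[S\cap\fa]\to\gr\,A\to\gr\,\bU$ is the standard identification, since both
sides are obtained by restricting invariant functions to $f+\fa_{\geq0}$. Hence
$\phi$ is a filtered isomorphism. Transporting $Z(\fa)$ along $\phi$ gives (2).

Let $\Upsilon$ be the composition $A\to U(\fp)\to U(\fl)$. Up to the shift by
$\gamma$, it is the Miura map, so it is injective. The zero mode of $J^u$ acts
on $E_\lambda^\fn$ by $u$ if $u\in\fl$, and by zero if $u\in\fa_{<0}$. This
proves (1).

It also follows that $\hat z$ acts on $T_\lambda(0)$ by $z(\lambda+\xi')$ for a
fixed $\xi'\in\fh$. The element $[\omega]$ is central with symbol
$\Omega/\kappa$, so it corresponds to
$(\xi,\xi)/2\kappa+(\zeta,\xi)+\mathrm{const}$ for some $W_\fa$-invariant
$\zeta$. Translating the parameter $\xi$ by $\kappa\zeta$ preserves (2) and
lets us assume that $\zeta=0$. Comparison with \eqref{eq:h} then gives
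$\xi'=\rho-\kappa x$, and (3) follows.

Since $\kappa$ is irrational, a root is integral on $\xi_\lambda$ exactly when
it vanishes on $x$. For roots of $\fa$, this is unaffected by the translation
above. Since $T_\lambda$ is simple, (4) follows from Lemma \ref{lem:unique}.
\end{proof}

By the central character of a simple $\cW$-module $M$ we mean that of $M(0)$.
It is an element of $\fh/W_\fa$.

\section{Monodromy with the modules $T_\lambda$}\label{sec:monodromy}

Let $M$, $N$, $Y$ be simple modules in $\cC$ with lowest conformal weights
$h_M$, $h_N$, $h_Y$, and let $\cY$ be an intertwining operator of type
$\binom{Y}{M\ N}$. Up to sign, its monodromy is $e^{2\pi i(h_Y-h_M-h_N)}$. In
this section we determine the possible values of $h_Y$, and the central
character of $Y$, when $N=T_\lambda$ with $\lambda$ large.

\subsection{Intertwining operators on top levels}

For $m\in M$, let $o(m):N(0)\to Y(0)$ be the restriction of $\cY(m,1)$ followed
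by projection to the top level. The Jacobi identity says that for
$a\in\cW_\Delta$ and $i,l\in\ZZ$,
\[
\sum_{j\geq0}\binom{l}{j}\cY(a_{(i+j)}m,1)
=\sum_{j\geq0}(-1)^j\binom{i}{j}
\bigl(a_{(l+i-j)}\cY(m,1)-(-1)^i\cY(m,1)a_{(l+j)}\bigr).
\]
The mode $a_{(l)}$ kills $N(0)$ if $l>\Delta-1$, and its image has no component
in $Y(0)$ if $l<\Delta-1$. Taking $(i,l)=(-2,\Delta)$ or
$(-1,\Delta-\frac12)$ gives the Frenkel-Zhu relation \cite{FZ}
\begin{equation}\label{eq:R1}
o(a\circ m)=0 .
\end{equation}
For $\Delta\in\ZZ$, taking $(i,l)=(-1,\Delta-1)$ and $(0,\Delta-1)$ gives
\begin{align}
\sum_{j\geq0}\binom{\Delta-1}{j}o(a_{(j-1)}m)&=o(m)[a],\label{eq:R2}\\
\sum_{j\geq0}\binom{\Delta-1}{j}o(a_{(j)}m)&=[a]o(m)-o(m)[a].\label{eq:R3}
\end{align}
If $\cY\neq0$, then $o\neq0$. Indeed, $N$ is generated from $N(0)$ by modes
that raise the weight. So if $o=0$, the commutator formula shows that the image
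of $\cY$ has no component in $Y(0)$, and hence is a proper submodule of $Y$.

Fix vectors $m_i\in M(p_i)$, $1\leq i\leq s$, that lift a basis of $M/C_1(M)$.

\begin{lemma}\label{lem:span}
For $m\in M(p)$ there are $u_i\in A_{\leq p-p_i}$, independent of $N$, $Y$ and
$\cY$, such that $o(m)=\sum_i o(m_i)u_i$. If $m\in C_2(M)$, we can take
$u_i\in A_{\leq p-p_i-1}$.
\end{lemma}

\begin{proof}
We use induction on $p$. It is enough to treat $m=a_{(-1)}m'$ with $a$ of weight
$\Delta>0$. If $\Delta\in\ZZ$, then \eqref{eq:R2} writes $o(m)$ as $o(m')[a]$
plus values of $o$ in degrees at most $p-1$. If $\Delta\notin\ZZ$, then
\eqref{eq:R1} writes it using only such values. This proves the first claim.
For $m=a_{(-2)}m'$, the relation \eqref{eq:R1} again writes $o(m)$ using values
in degrees at most $p-1$. Here we apply it to $a$ if $\Delta\in\ZZ$, and to
$L_{-1}a$ otherwise.
\end{proof}

The next lemma is an analogue of Kostant's theorem on tensor products with
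finite-dimensional modules \cite{Ko}.

\begin{lemma}\label{lem:kostant}
Let $\nu\in P^+$ and let $N\in\cC$ be simple with central character $\xi_N$.
The central character of any simple quotient of $T_\nu\boxtimes N$ lies in
$W_\fa\xi_N+P$.
\end{lemma}

\begin{proof}
Take $M=T_\nu$, so that $s=\dim E_\nu$, and let $\mu_1,\dots,\mu_s$ be the
weights of $E_\nu$. For an intertwining operator as above, define
\[
\Psi:N(0)^{\oplus s}\longrightarrow Y(0),\qquad
(n_i)\longmapsto\sum_i o(m_i)n_i .
\]
Fix $z\in\CC[\fh]^{W_\fa}$. By \eqref{eq:R3} and Lemma \ref{lem:span}, there is
a matrix $B\in\mathrm{Mat}_s(A)$, independent of $N$, $Y$ and $\cY$, with
$\hat z\Psi=\Psi B$. The coefficients of
\[
P_z(t)=\prod_{j=1}^s\bigl(t-z(\xi+\mu_j)\bigr)
\]
are $W_\fa$-invariant functions of $\xi$, which we regard as central elements
of $A$. We claim that $P_z(B)=0$.

First let $N=T_\lambda$, where all $\lambda+\mu_j$ are dominant. Then
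$T_\nu\boxtimes T_\lambda\cong\bigoplus_jT_{\lambda+\mu_j}$ by Theorem
\ref{thm:functor}. The maps $\Psi$ for these summands combine to a map
\[
T_\lambda(0)^{\oplus s}\longrightarrow\bigoplus_jT_{\lambda+\mu_j}(0),
\]
whose image is an $A$-submodule by \eqref{eq:R3} and Lemma \ref{lem:span}. If
this submodule were proper, some non-zero map
$T_\nu\boxtimes T_\lambda\to T_{\lambda+\mu_j}$ would give an intertwining
operator with $o=0$. So the combined map is surjective. It is then bijective,
because $E_\nu\otimes E_\lambda^\fn\cong\bigoplus_jE^\fn_{\lambda+\mu_j}$ as
$\fl$-modules. Thus $P_z(B)$ acts as zero on $T_\lambda(0)^{\oplus s}$. These
weights $\lambda$ are Zariski dense, so $U(\fl)$ acts faithfully on the sum of
the corresponding $E_\lambda^\fn$. The claim follows since $\Upsilon$ is
injective.

Now let $N$ be arbitrary and let $Y$ be a simple quotient of $T_\nu\boxtimes N$
with central character $\eta$. Since $\Psi\neq0$, the claim gives
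$\prod_j(z(\eta)-z(\xi_N+\mu_j))=0$ for every $z$. A complex vector space is
not a finite union of proper subspaces, so a single factor vanishes for all
$z$. Hence $\eta\in W_\fa(\xi_N+\mu_j)$ for some $j$.
\end{proof}

\subsection{Large highest weights}

\begin{proposition}\label{prop:large}
Suppose $f$ is not principal, and let $M\in\cC$ be simple. Then there are
$\lambda,\lambda'\in P^+$ such that $M\boxtimes T_\lambda$ has a simple quotient
with central character $\xi_{\lambda'}$.
\end{proposition}

\begin{proof}
The space $M/C_2(M)$ is a finitely generated graded Poisson module over
$\CC[S]$, with operations induced by $a_{(-1)}$ and $a_{(0)}$. By (W1),
$L_{-1}$ acts on it as $\Theta_\Omega/\kappa$. So Proposition
\ref{prop:poisson} gives a homogeneous polynomial
\begin{equation}\label{eq:R}
R(\xi,t)=b(\xi)\prod_j\Bigl(t-\frac{(\xi,\mu_j)}{\kappa}\Bigr)
=\sum_j b_j(\xi)\,t^j,\qquad \mu_j\in P,\quad b_j\in I,
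\end{equation}
of some degree $D$, such that $\sum_jb_jL_{-1}^j$ kills $M/C_2(M)$.

Let $\xi_M$ be the central character of $M$, and put
$\Gamma=W_\fa\xi_M-\xi_0+P$. This is a finite union of cosets of $P$. Choose a
real vector $\lambda_\infty$ in the open dominant chamber such that
\begin{equation}\label{eq:generic}
b(\lambda_\infty)\neq0\qquad\text{and}\qquad
(\lambda_\infty,\nu)\neq0\ \text{ for all }\nu\in\Gamma\setminus\{0\}.
\end{equation}
This is possible because $\Gamma$ is countable. Choose $\lambda_n\in P^+$ with
$\lambda_n=n\lambda_\infty+O(1)$ as $n\to\infty$.

The module $M\boxtimes T_{\lambda_n}$ is non-zero, since $M$ is a direct summand
of $M\boxtimes T_{\lambda_n}\boxtimes T_{\lambda_n^*}$. Being finitely
generated, it has a simple quotient $Y_n$. Let $\eta_n$ be the central
character of $Y_n$, and let $o$ be attached to the resulting intertwining
operator of type $\binom{Y_n}{M\ T_{\lambda_n}}$. By the braiding and Lemma
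\ref{lem:kostant}, every representative of $\eta_n$ satisfies
\begin{equation}\label{eq:discrete}
\eta_n-\xi_{\lambda_n}\in\Gamma .
\end{equation}

Give $E_{\lambda_n}^\fn$ a Hermitian norm invariant under a compact form of
$\fl$, and give $Y_n(0)$ any norm. A fixed element of $\fl$ acts on
$E_{\lambda_n}^\fn$ with norm $O(n)$. So by Proposition \ref{prop:zhu}(1), a
fixed element of $A_{\leq\Delta}$ acts with norm $O(n^\Delta)$. Put
\[
K_n=\max_i\ n^{-p_i}\|o(m_i)\|,
\]
which is positive since $o\neq0$. For a fixed $m'\in M(p')$, Lemma
\ref{lem:span} gives
\begin{equation}\label{eq:bound}
\|o(m')\|=O(K_nn^{p'}),\qquad
\|o(m')\|=O(K_nn^{p'-1})\ \text{ if }m'\in C_2(M).
\end{equation}
After passing to a subsequence, the maximum is always attained by the same
vector $m\in M(p)$. Thus $\|o(m)\|=K_nn^p$.

Let $z\in\CC[\fh]^{W_\fa}$ be homogeneous of degree $\Delta$. By \eqref{eq:R3},
$(z(\eta_n)-z(\xi_{\lambda_n}))\,o(m)$ is the value of $o$ on a fixed vector
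whose components have degree at most $p+\Delta-1$. By \eqref{eq:bound},
\[
z(\eta_n/n)-z(\xi_{\lambda_n}/n)=O(1/n).
\]
Now $\xi_{\lambda_n}/n\to\lambda_\infty$, and $\fh\to\fh/W_\fa$ is a local
isomorphism at $\lambda_\infty$. So we can choose the representatives $\eta_n$
such that $\eta_n-\xi_{\lambda_n}$ is bounded. By \eqref{eq:discrete}, after
passing to a further subsequence,
\[
\eta_n=\xi_{\lambda_n}+\nu
\]
for a fixed $\nu\in\Gamma$. It remains to show that $\nu\in P$. By Proposition
\ref{prop:zhu}(3), the difference of lowest conformal weights is
\begin{equation}\label{eq:delta}
\delta_n:=h_{Y_n}-h_{\lambda_n}
=n\,\frac{(\lambda_\infty,\nu)}{\kappa}+O(1).
\end{equation}

Choose $a_j\in\cW_{D-j}$ lifting $b_j|_S$. Then
\[
w=\sum_j(a_j)_{(-1)}L_{-1}^jm\in C_2(M)\cap M(p+D),
\]
so $\|o(w)\|=O(K_nn^{p+D-1})$. We compute $o(w)$ in a second way. By
\eqref{eq:R2} and \eqref{eq:bound},
\[
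o(w)=\sum_jo(L_{-1}^jm)[a_j]+O(K_nn^{p+D-1}).
\]
By Proposition \ref{prop:zhu}, $[a_j]$ acts on $T_{\lambda_n}(0)$ as
$b_j(n\lambda_\infty)+O(n^{D-j-1})$. By \eqref{eq:R3} for $a=\omega$,
\[
o(L_{-1}^jm)=\prod_{i=0}^{j-1}(\delta_n-h_M-p-i)\cdot o(m).
\]
Therefore
\[
o(w)=R(n\lambda_\infty,\delta_n)\,o(m)+O(K_nn^{p+D-1}).
\]
Comparing the two estimates gives $R(n\lambda_\infty,\delta_n)=O(n^{D-1})$.
Divide by $n^D$ and let $n\to\infty$. By \eqref{eq:R} and \eqref{eq:delta},
\[
b(\lambda_\infty)\prod_j(\lambda_\infty,\nu-\mu_j)=0 .
\]
Each $\nu-\mu_j$ lies in $\Gamma$, so \eqref{eq:generic} forces $\nu=\mu_j\in P$
for some $j$. For large $n$ in the subsequence, $\lambda_n+\nu$ is dominant and
$\eta_n=\xi_{\lambda_n+\nu}$.
\end{proof}

\section{Kazhdan-Lusztig correspondences}

We need one more lemma, on self-extensions of the vacuum module.

\begin{lemma}\label{lem:ext}
Every exact sequence of modules $0\to\cW\to M\to\cW\to0$ splits.
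\end{lemma}

\begin{proof}
Let $v\in M_{[0]}$ lift the vacuum. Then $u=L_{-1}v$ lies in the weight-one
space of the submodule $\cW$. For $a\in\cW$ and $n\geq0$, the vector $a_{(n)}v$
also lies in this submodule, and
\[
a_{(n)}u=L_{-1}a_{(n)}v+n\,a_{(n-1)}v .
\]
By skew-symmetry,
\[
u_{(0)}a=-\sum_{n\geq0}\frac{(-L_{-1})^n}{n!}\,a_{(n)}u,
\]
and this sum telescopes to zero. So $u\in\cW_1\cong\fg_0^f$ acts trivially on
$\CC[S]$, which means that it centralizes $\fg^e$. It also centralizes $f$, and
$\fg$ is generated by $\fg^e$ under $\mathrm{ad}\,f$. Hence $u=0$. Thus $v$ is
a vacuum-like vector, and $a\mapsto a_{(-1)}v$ is a module map that splits the
sequence \cite{Li1}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\in\CC\setminus\QQ$ and let $f$ be non-principal. Then every
$C_1$-cofinite $W^k(\fg,f)$-module is a finite direct sum of modules
$T_\lambda$, and $H_f:\KL_k(\fg)\to\cC_k(\fg,f)$ is a braided tensor
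equivalence.
\end{theorem}

\begin{proof}
Let $M\in\cC$ be simple. By Propositions \ref{prop:large} and
\ref{prop:zhu}(4), there is a non-zero map
$M\boxtimes T_\lambda\to T_{\lambda'}$ for some $\lambda,\lambda'\in P^+$.
Since $T_\lambda$ is rigid, we get a non-zero map
$M\to T_{\lambda'}\boxtimes T_{\lambda^*}$. By Theorem \ref{thm:functor}, the
target is a direct sum of simple modules $T_\nu$. So $M\cong T_\nu$ for some
$\nu$.

Any non-zero $M\in\cC$ has a simple quotient, which must be some $T_\nu$. By
Lemma \ref{lem:kernel}, the kernel lies in $\cC$ and has a smaller value of
$c$. By induction, $\cC$ is the category of finite-length modules with
composition factors $T_\nu$. In particular, it is abelian.

Extensions of $\cW$ by $T_\nu$ split, by \eqref{eq:circ} if $\nu\neq0$ and by
Lemma \ref{lem:ext} if $\nu=0$. So $\cW$ is projective in $\cC$. Tensoring with
a rigid object is exact, so
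\[
\Hom(T_\lambda,-)\cong\Hom(\cW,-\boxtimes T_{\lambda^*})
\]
is exact as well. Thus every simple object of $\cC$ is projective, and $\cC$ is
semisimple. The functor $H_f$ is therefore essentially surjective, and Theorem
\ref{thm:functor} completes the proof.
\end{proof}

\begin{rema}\label{rem:principal}
For principal $f$, Arakawa and Frenkel \cite{AF} construct simple modules
$T_{\lambda,\check\mu}$ with central character $\xi_\lambda-\kappa\check\mu$,
where $\check\mu$ is a dominant coweight. They prove that under Feigin-Frenkel
duality, $T_{0,\check\mu}$ is the reduction of a Weyl module for the Langlands
dual Lie algebra. So it is $C_1$-cofinite by (W2). Here $x=\check\rho$, and the
irrationality of $\kappa$ shows that $\rho-\kappa(\check\mu+\check\rho)$ is not
$W$-conjugate to any $\xi_\lambda$ if $\check\mu\neq0$. Hence $H_f$ is not
essentially surjective. This completes the proof of Theorem \ref{thm:intro}.
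\end{rema}

\section{Isomorphisms between $W$-algebras}

Since $\cC_k(\fg,f)$ and the conformal weights of its objects depend only on
the VOA, Theorem \ref{thm:main} lets us recover the data from which the VOA was
built. Below, isomorphisms are required to preserve conformal vectors.

\begin{theorem}\label{thm:iso}
Let $\fg$ and $\fg'$ be simple Lie algebras with nilpotent elements $f$ and
$f'$. Suppose $f$ is not principal, $k\in\CC\setminus\QQ$, and $k'$ is not
critical. Then $W^k(\fg,f)\cong W^{k'}(\fg',f')$ if and only if $k=k'$ and some
isomorphism $\fg\to\fg'$ sends $f$ to $f'$.
\end{theorem}

\begin{proof}
The condition is clearly sufficient, so assume that the two VOAs are
isomorphic. The Poisson bracket on a Slodowy slice vanishes exactly when the
nilpotent element is principal. So $f'$ is not principal, by (W1).

If $k'$ were rational, then (W2) and \eqref{eq:h} for $\fg'$ would give a
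$C_1$-cofinite module whose lowest conformal weight is rational and non-zero.
But by Theorem \ref{thm:main} and \eqref{eq:h} for $\fg$, a $C_1$-cofinite
module with rational weights is a direct sum of copies of $\cW$. So $k'$ is
irrational.

Theorem \ref{thm:main} now applies to both sides. It gives a bijection between
the dominant integral weights of $\fg$ and $\fg'$ that preserves tensor product
multiplicities and the numbers \eqref{eq:h}. Every isomorphism between the
Grothendieck semirings of connected complex reductive groups is induced by an
isomorphism of groups \cite[Theorem 1.2]{KLV}. So we may identify $\fg'$ with
$\fg$ in such a way that the bijection is the identity of $P^+$. Then
\[
\frac{(\lambda,\lambda+2\rho)}{2\kappa}-(\lambda,x)
=\frac{(\lambda,\lambda+2\rho)}{2\kappa'}-(\lambda,x')
\qquad\text{for all }\lambda\in P^+ .
\]
The quadratic terms give $\kappa=\kappa'$, and the linear terms then give
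$x=x'$. A nilpotent orbit is determined by its weighted Dynkin diagram
\cite{CM}, so $f$ and $f'$ are conjugate.
\end{proof}

\end{document}
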